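\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[$L^1$-stable Euler flows in a disk]{Classification of the $L^1$-stable solutions of the incompressible Euler equation in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded vorticity in a disk is Lyapunov stable for the two-dimensional Euler equation, with respect to the $L^1$ norm, if and only if it is radially monotone. No other bounded vorticity belongs to a compact stable set. This decides the $L^1$ stability of all steady flows given by Bessel functions, and shows that the energy criteria of Arnold and Burton fail at $p=1$. For instance, the truncated Lamb dipole is orbitally stable in $L^p$ for $1<p<\infty$, but an arbitrarily $L^1$-small smooth perturbation brings it arbitrarily close to rest. The proof combines a variational argument for a weakly stirred fluid with a construction in which the stirring is done by the unforced fluid itself, through a tiny dipole that shuttles between weak vortices.
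\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec1}

The known theorems on the Lyapunov stability of plane ideal flows in bounded domains rest on conservation laws. By the work of Arnold \cite{A1,A2} and Burton \cite{Bu}, a steady flow is stable if it is an isolated extremizer of the kinetic energy among the rearrangements of its vorticity. In a disk the angular impulse can replace the energy \cite{MP85,WP}. Much less is known in the opposite direction. Instability is usually deduced from a growing mode of the linearized equation (cf.\ \cite{CCDV,Lin}), and this says nothing about flows without such a mode.

In this paper we find all stable flows in a disk when distances are measured by the $L^1$ norm of the vorticity. They are exactly the flows protected by the angular impulse. Every other flow is unstable, even if it is the strict maximizer of the energy.

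Let $B_r$ be the disk of radius $r$ centered at the origin, and let $D=B_1$. The vorticity form of the Euler equation in $D$, with impermeable boundary, is
\begin{equation}\label{euler}
\partial_t\omega+\K\omega\cdot\nabla\omega=0,\qquad \K:=\nabla^\perp\G,
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and $\G$ is the inverse of $-\Delta$ with zero Dirichlet condition. For $\omega_0\in L^\infty(D)$, Yudovich's theorem \cite{Y} gives a unique global bounded solution. It is transported by area-preserving homeomorphisms, so it stays in the class $\mathcal R_{\omega_0}$ of rearrangements of $\omega_0$. It conserves the kinetic energy and the angular impulse
\[
I(\omega):=\int_Dh\,\omega\,dx,\qquad h(x):=1-|x|^2 .
\]
We write $\overline{\mathcal R}_{\omega_0}$ for the weak-$*$ closure of $\mathcal R_{\omega_0}$ in $L^\infty(D)$, $\mathcal O_{\omega_0}$ for the set of rotations of $\omega_0$, and $\|\cdot\|_p$ for the norm of $L^p(D)$. A function is \emph{radially monotone} if it agrees a.e.\ with a nonincreasing or a nondecreasing function of $|x|$.

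Our starting point is the paper \cite{W} of Wang on the spaces of steady solutions
\[
\mathbf V_{n,k}={\rm span}\{J_0(j_{n,k}r),\ J_n(j_{n,k}r)\cos n\theta,\ J_n(j_{n,k}r)\sin n\theta\}.
\]
Here $(r,\theta)$ are polar coordinates and $j_{n,k}$ is the $k$-th positive zero of the Bessel function $J_n$. Wang proved that for $\bar\omega\in\mathbf V_{1,1}$ the orbit $\mathcal O_{\bar\omega}$ is the set of energy maximizers in $\mathcal R_{\bar\omega}$, and is therefore stable in $L^p$ for every $1<p<\infty$. This covers the truncated Lamb dipole $J_1(j_{1,1}r)\sin\theta$. He asked about the stability of the flows with $n\ge2$ or $k\ge2$.

\begin{definition}
A compact set $\mathcal S\subset L^1(D)$ is \emph{$L^1$-stable} if for every $\varepsilon>0$ there is $\delta>0$ such that every Yudovich solution satisfies
\[
\min_{v\in\mathcal S}\|\omega(0)-v\|_1<\delta\quad\Longrightarrow\quad\min_{v\in\mathcal S}\|\omega(t)-v\|_1<\varepsilon\quad\forall\,t\ge0 .
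\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm1}
For $\bar\omega\in L^\infty(D)$ the following statements are equivalent:
\begin{itemize}
\item[(1)] $\bar\omega$ is radially monotone;
\item[(2)] $\{\bar\omega\}$ is $L^1$-stable;
\item[(3)] $\mathcal O_{\bar\omega}$ is $L^1$-stable;
\item[(4)] $\bar\omega$ belongs to some compact $L^1$-stable set.
\end{itemize}
\end{theorem}

\begin{remark}
The implication (1)$\Rightarrow$(2) is classical, cf.\ \cite{CL,MP85,WP}. The new part is (4)$\Rightarrow$(1). It requires no regularity and no spectral information, and $\bar\omega$ need not be steady. It shows that the compact sets of energy maximizers, which are stable in $L^p$ for $p>1$ by Burton's method, are never $L^1$-stable unless they consist of radially monotone functions.
\end{remark}

The instability is a consequence of a stronger statement: an $L^1$-small perturbation can drive any flow all the way to a stable one.

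\begin{theorem}\label{thm2}
Let $\omega_0\in L^\infty(D)$. There exist a radially monotone $\omega_\infty\in\overline{\mathcal R}_{\omega_0}$ with $I(\omega_\infty)=I(\omega_0)$, smooth solutions $\omega^n$ of \eqref{euler}, and times $t_n\ge0$ such that
\[
\omega^n(0)\to\omega_0\ \text{ strongly in }L^1(D),\qquad\omega^n(t_n)\rightharpoonup\omega_\infty\ \text{ weakly in }L^1(D).
\]
\end{theorem}

For the Bessel flows we obtain a complete answer at $p=1$.

\begin{corollary}\label{cor}
Let $\bar\omega\in\mathbf V_{n,k}$. Then $\mathcal O_{\bar\omega}$ is $L^1$-stable if and only if $\bar\omega$ is a multiple of $J_0(j_{0,1}r)$ or of $J_0(j_{1,1}r)$. If $\omega_0=J_n(j_{n,k}r)\sin n\theta$ with $n\ge1$, then $\omega_\infty=0$ in Theorem \ref{thm2}, and the velocities at the times $t_n$ tend to zero in $L^q(D)$ for every $q<2$.
\end{corollary}

The proof of Theorem \ref{thm2} has three steps. First we add a weak external vorticity that stirs the fluid. Among the weak limits of the states that can be reached in this way, one of least enstrophy is radially monotone away from the boundary. Second, we replace the external vorticity by finitely many point vortices. They are steered by switching on and off a small repulsion between each of them and one vortex that runs along the wall. Third, we produce this repulsion inside the unforced equation. A tiny dipole bounces between the wall vortex and the others, and the whole sequence of its collisions is encoded in its initial direction.

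Several ideas are borrowed. The selection of a maximally mixed state is due to Shnirelman \cite{S1}, see also \cite{DD}. Shnirelman also proposed studying instability through control by small external forces \cite{S2}. Dorsz and Glass \cite{DG} steer point vortices by a vortex whose path is prescribed from outside. A fast body shuttling between slower ones appears in Xia's work on the $n$-body problem \cite{X}, and drift produced by programming a fast chaotic subsystem appears in \cite{GT}. Fast dipoles carry the Reynolds stress in the construction of weak solutions in \cite{BCK}. The scattering of a dipole by a third vortex is studied in \cite{AGO,Ar}. In contrast with \cite{BCK,DG,S2}, the solutions in Theorem \ref{thm2} are both smooth and unforced.

We do not settle the question of \cite{W} for $1<p<\infty$. Our perturbations are concentrated, and we have no bound on their energy or on their $L^p$ norms for $p>1$.

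Section \ref{sec2} collects preliminary facts. The three steps above are carried out in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. The main results are proved in Section \ref{sec6}, and Section \ref{sec7} comments on the case $p>1$.

\section{Preliminaries}\label{sec2}

We identify $\mathbb R^2$ with $\mathbb C$ and write $a\cdot b=\Re(a\bar b)$. The kernels of $\G$ and $\K$ are
\[
G(x,y)=-\frac{\log|x-y|}{2\pi}+g(x,y),\quad g(x,y)=\frac{\log|1-\bar xy|}{2\pi},\quad
K(x,y)=\frac{i}{2\pi}\Big(\frac1{\bar x-\bar y}+\frac{y}{1-\bar xy}\Big).
\]
We use the following standard facts. One has $|K(x,y)|\le1/(\pi|x-y|)$. For $q<2$, the map $y\mapsto K(\cdot,y)\in L^q(D)$ is continuous on $\overline D$ and vanishes on $\partial D$. For bounded $f$, the field $\K f$ is log-Lipschitz, and
\[
\|\K f\|_\infty\le C\|f\|_4,\qquad\|\K f\|_\infty\le C(\|f\|_1\|f\|_\infty)^{1/2},\qquad\int_Df\,\partial_\theta\G f\,dx=0 .
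\]
Note also that $\nabla^\perp\psi\cdot\nabla h=-2\partial_\theta\psi$.

Fix $M>0$. Let $\mathcal B=\{v\in L^\infty(D):|v|\le M\}$, with the weak-$*$ topology. It is compact and metrizable, and $\K:\mathcal B\to C(\overline D)$ is continuous.

\begin{lemma}\label{rearr}
If $\bar\omega\in\mathcal B$ is radially monotone and $v\in\mathcal R_{\bar\omega}$, then $\|v-\bar\omega\|_1^2\le8\pi M|I(v)-I(\bar\omega)|$.
\end{lemma}

\begin{proof}
We may assume that $\bar\omega$ is nonincreasing. Let $m(s)$ be the area of $\{v>s\}\setminus\{\bar\omega>s\}$. Then $\|v-\bar\omega\|_1=2\int_{-M}^Mm\,ds$. Since $\{\bar\omega>s\}$ is a centered disk with the same area as $\{v>s\}$, the integrals of $h$ over the two sets differ by at least $m(s)^2/\pi$. Integrate in $s$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{exist}
Let $\mathcal F:[0,T]\times\mathcal B\times\mathbb R^m\to L^\infty(D)$ and $f:[0,T]\times\mathcal B\times\mathbb R^m\to\mathbb R^m$ be bounded and continuous, with the weak-$*$ topology on $L^\infty(D)$. For any initial value in $\mathcal B\times\mathbb R^m$, the system
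\[
\partial_t\omega+\K\big(\omega+\mathcal F(t,\omega,c)\big)\cdot\nabla\omega=0,\qquad\dot c=f(t,\omega,c)
\]
has a solution in which $\omega$ is transported by the flow of the velocity field.
\end{lemma}

\begin{proof}
Evaluate the velocity and $f$ at the delayed time $\max(t-1/n,0)$, and solve step by step. The velocities are uniformly log-Lipschitz, so the flows and their inverses are equicontinuous. A subsequence converges to a solution.
\end{proof}

Next we consider a vorticity $\omega$ interacting with point vortices $z_j$ of circulations $\gamma_j\neq0$. This is the vortex--wave system of \cite{MP91}, see also \cite{LM}. We allow additional velocities $b_j$, which are smooth functions of the configuration $z=(z_j)$ of distinct points of $D$:
\begin{equation}\label{vw}
\partial_t\omega+\Big(\K\omega+\sum_j\gamma_jK(\cdot,z_j)\Big)\cdot\nabla\omega=0,\qquad\dot z_j=U_j(\omega,z)+b_j(z),
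\end{equation}
where
\[
U_j(\omega,z)=\K\omega(z_j)+\sum_{l\ne j}\gamma_lK(z_j,z_l)+\frac{i\gamma_j}{2\pi}\frac{z_j}{1-|z_j|^2}.
\]
The system is \emph{unforced} if all $b_j$ vanish. A state is \emph{regular} if the $z_j$ are distinct points of $D$ and $\omega\in\mathcal B\cap C_c^\infty(D\setminus\bigcup_j\{z_j\})$. Put
\[
H(\omega,z)=\frac12\int_D\omega\G\omega\,dx+\sum_j\gamma_j\G\omega(z_j)+\sum_{j<l}\gamma_j\gamma_lG(z_j,z_l)+\frac12\sum_j\gamma_j^2g(z_j,z_j).
\]

\begin{lemma}\label{lemvw}
\begin{itemize}
\item[(1)] Let $(\omega^*,z^*)$ be a regular solution of \eqref{vw} on a compact interval. Let $\omega\in\mathcal B$ be a smooth function transported by $\K\omega+\sum\gamma_jK(\cdot,z_j)+W$, where $z(t)$ is any path and $W$ is integrable, divergence-free and tangent to $\partial D$. As long as $|z-z^*|$ is small,
\begin{gather*}
\frac d{dt}\|\omega-\omega^*\|_4^4\le C\big(\|\omega-\omega^*\|_4^4+|z-z^*|^4+\|W\|_1\big),\\
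|U_j(\omega,z)-U_j(\omega^*,z^*)|\le C\big(\|\omega-\omega^*\|_4+|z-z^*|\big).
\end{gather*}
The smallness and $C$ depend only on $M$ and $(\omega^*,z^*)$.
\item[(2)] A regular state generates a unique regular solution, forward and backward in time. It exists as long as the vortices stay away from each other and from $\partial D$, and it depends continuously on their initial positions. If the system is unforced, $H$ is conserved.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $U,U^*$ are the two transporting fields, the time derivative equals
\[
-4\int_D(\omega-\omega^*)^3(U-U^*)\cdot\nabla\omega^*\,dx .
\]
The support of $\omega^*$ stays away from the $z_j^*$. On this support, therefore, $|U-U^*|\le C\|\omega-\omega^*\|_4+C|z-z^*|+|W|$. This gives the first bound. The second holds because $\K\omega^*$ is Lipschitz.

(2) In the first equation replace each point mass by a smooth radial bump of radius $\rho$. Lemma \ref{exist} gives a solution as long as the vortices stay apart and inside $D$, and it is smooth in $x$ by the classical argument for the Euler equation. By the mean value property it solves \eqref{vw} until $\supp\omega$ meets a bump. If $x(t)$ is a particle of $\supp\omega$ close to $z_j$, then $y=x-z_j$ satisfies
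\[
\dot y=i\nabla_y\Psi+O\big(|y|\log(1/|y|)\big),\qquad\Psi=\frac{\gamma_j}{2\pi}\log|y|+(ib_j)\cdot y .
\]
Since $b_j(z(t))$ is Lipschitz in $t$, we get $|\dot\Psi|\le C(1+|\Psi|)$. This bounds $|y|$ from below independently of $\rho$, which proves existence. Uniqueness and continuity follow from (1). Conservation of $H$ follows by differentiation.
\end{proof}

To return to the Euler equation we use the localization theorem of Marchioro and Pulvirenti \cite{MP93}, in the form given in \cite[Theorem 2.2]{BM}. The estimates there involve the external field only through the constant $L$ below. Fix a smooth probability density $\varphi$ supported in $B_1$, and let $\varphi_\rho=\rho^{-2}\varphi(\cdot/\rho)$.

\begin{lemma}[\cite{BM,MP93}]\label{loc}
Given $\gamma\ne0$ and $L,T>0$, the following holds for all small $\rho$. Let $F(t,x)$ be a divergence-free field in the plane that is bounded by $L$ and $L$-Lipschitz in $x$. Suppose that $\omega$ is transported by $F$ plus its own whole-plane velocity, with $\omega(0)=\gamma\varphi_\rho(\cdot-z)$. Then $\supp\omega(t)\subset B(Z(t),\rho^{1/3})$ for $0\le t\le T$, where $\dot Z=F(t,Z)$ and $Z(0)=z$.
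\end{lemma}

\begin{lemma}\label{desing}
Let $(\omega,z)$ be a regular unforced solution of \eqref{vw} on $[0,T]$. There are smooth solutions $\omega^\rho$ of \eqref{euler} with
\[
\limsup_{\rho\to0}\ \sup_{0\le t\le T}\|\omega^\rho(t)-\omega(t)\|_1\le\sum_j|\gamma_j| .
\]
\end{lemma}

\begin{proof}
Choose $r>0$ so that the disks $B(z_j(t),5r)$ are disjoint, lie in $D$, and miss $\supp\omega(t)$. Take $\omega^\rho(0)=\omega(0)+\sum\gamma_j\varphi_\rho(\cdot-z_j(0))$, and split $\omega^\rho=\tilde\omega+\sum\omega_j$ into the corresponding transported parts. Let $T_\rho\le T$ be the largest time up to which, for all $j$, $\supp\omega_j$ lies within distance $r$ of $z_j$ and $\supp\tilde\omega$ misses $B(z_j,4r)$.

On $[0,T_\rho]$, the velocity in $B(z_j,3r)$ is the whole-plane velocity of $\omega_j$ plus a field $F_j$ whose stream function is harmonic and bounded independently of $\rho$. Cut this stream function off outside $B(z_j,2r)$. By Lemma \ref{loc}, $\omega_j$ is supported within $\rho^{1/3}$ of a point $Z_j$ with $\dot Z_j=F_j(t,Z_j)=U_j(\tilde\omega,Z)+o(1)$. Moreover $\tilde\omega$ is transported by $\K\tilde\omega+\sum\gamma_jK(\cdot,Z_j)+W$ with $\|W\|_1=o(1)$. Lemma \ref{lemvw}(1) and Gronwall's inequality give $\tilde\omega\to\omega$ in $L^4$ and $Z\to z$, uniformly on $[0,T_\rho]$.

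Hence the velocity converges uniformly outside the disks $B(z_j,2r)$, where the limit is Lipschitz. So the trajectories issuing from $\supp\omega(0)$ converge too. Neither condition defining $T_\rho$ is saturated for small $\rho$. Thus $T_\rho=T$, and the lemma follows.
\end{proof}

\section{Relaxation under weak stirring}\label{sec3}

From now on $\omega_0\in\mathcal B$ is fixed, and $I_0=I(\omega_0)$. In this section we also fix $R\in(1/2,1)$ and $\eta\in(0,1)$, and put $R'=(1+R)/2$. For $f$ of zero mean, let $\|f\|_*$ be the supremum of $\int f\varphi\,dx$ over all $1$-Lipschitz functions $\varphi$.

\begin{definition}\label{defcontrol}
A \emph{control} is a bounded, weak-$*$ continuous map $\nu:[0,T]\to L^\infty(D)$, supported in a compact subset of $B_R$, such that $\nu(0)=\nu(T)=0$ and
\[
\int_D\nu\,dx=0,\qquad\nu\ge-\frac\eta2,\qquad\|\nu\|_{4/3}\le\eta,\qquad\|\nu(t)-\nu(s)\|_*\le\eta|t-s| .
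\]
\end{definition}

The stirring will eventually be done by the fluid itself, so it must respect the total angular impulse. For this purpose we add a ring of vorticity with variable radius. Fix a centered annulus $A$ whose closure lies in $\{R<|x|<R'\}$, and set
\[
F_\lambda=\eta\lambda^{-2}\mathbf 1_{\lambda A},\qquad m=\int_A|x|^2dx .
\]
Choose $\kappa\in(0,\eta)$ so small that $\eta m|\lambda^2-1|\le3\kappa$ implies $\lambda\ge1/2$ and $\overline{\lambda A}\subset\{R<|x|<R'\}$. Define $\lambda(f)$ by $\eta m(\lambda^2-1)=I(f)-I_0$, with the right side truncated at $\pm3\kappa$. The stirred equation is
\begin{equation}\label{stir}
\partial_t\omega+\K(\omega+\mu[\omega,\nu])\cdot\nabla\omega=0,\qquad\mu[\omega,\nu]=\eta\mathbf 1_{B_R}+\nu+F_{\lambda(\omega+\nu)} .
\end{equation}
The ring induces no velocity in $B_R$. Along solutions,
\begin{equation}\label{Idot}
\frac d{dt}I(\omega)=-2\int_D\omega\,\partial_\theta\G\nu\,dx .
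\end{equation}

\begin{lemma}\label{cont}
Let $\nu:[0,T]\to L^\infty(D)$ be bounded and weak-$*$ continuous.
\begin{itemize}
\item[(1)] Each $\omega(0)\in\mathcal B$ generates a unique weak solution of \eqref{stir} in $\mathcal B$, and $\omega(t)\in\mathcal R_{\omega(0)}$. If $\omega'$ is a solution for $\nu'$, then $y=\|\K(\omega-\omega')\|_2$ satisfies
\begin{equation}\label{osg}
\dot y\le Cy\log(C/y)+C\|\K(\nu-\nu')\|_2 .
\end{equation}
\item[(2)] Let $\omega_n:[0,T_n]\to\mathcal B$, $T_n\le T$, solve $\partial_t\omega_n+\dv((\K\omega_n+V_n)\omega_n)=0$, with $V_n$ tangent to $\partial D$. If $\omega_n(0)\rightharpoonup\omega(0)$ and $\sup_t\|V_n-\K\mu[\omega_n,\nu]\|_1\to0$, then $\omega_n(t)-\omega(t)\rightharpoonup0$ uniformly on $[0,T_n]$.
\end{itemize}
\end{lemma}

\begin{proof}
Existence follows from Lemma \ref{exist}. For \eqref{osg} we follow Yudovich. Let $U,U'$ be the two velocities and $v=\K(\omega-\omega')$. Testing the difference of the equations with $\G(\omega-\omega')$ gives
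\[
y\dot y\le C\int_D|\nabla U||v|^2dx+M\|U-U'\|_2\,y .
\]
Since $\|\nabla U\|_q\le Cq$ for $q\ge2$ and $v$ is bounded, the integral is at most $Cy^2\log(C/y)$. Since $I(f)=4\int\G f\,dx$ and $\lambda\mapsto\K F_\lambda$ is Lipschitz in $L^2$, we have $\|U-U'\|_2\le Cy+C\|\K(\nu-\nu')\|_2$. This proves \eqref{osg}, and uniqueness follows.

In (2), the maps $\omega_n$ are equicontinuous with values in $\mathcal B$. Along a convergent subsequence the velocities converge in $L^1$, so the limit solves \eqref{stir}. Uniqueness identifies it.
\end{proof}

A solution of \eqref{stir} with a control $\nu$ is \emph{admissible} if $|I(\omega+\nu)-I_0|<2\kappa$ on $[0,T]$. Let $\mathcal X\subset\overline{\mathcal R}_{\omega_0}$ be the weak-$*$ closure of the set of final states of admissible solutions starting from $\omega_0$. Controls can be concatenated, so Lemma \ref{cont} shows:
\begin{equation}\label{inv}
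\text{an admissible solution that starts in $\mathcal X$ also ends in $\mathcal X$.}
\end{equation}
The goal of this section is the following.

\begin{proposition}\label{prop3}
There is $\omega_*\in\mathcal X$ that is radially monotone on $B_R$ and satisfies $|I(\omega_*)-I_0|\le\kappa$.
\end{proposition}

We need two ways of modifying a state. The first one changes $I$.

\begin{lemma}\label{edge}
Suppose that $v\in\mathcal B$ is not radially nonincreasing on $B_R$. Then there are controls with arbitrarily small duration $\tau$ and arbitrarily small $L^\infty$ norm such that the solution starting from $v$ satisfies $I(\omega(\tau))>I(v)$. The same holds with ``nondecreasing'' and $I(\omega(\tau))<I(v)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_R)$, and put $f=-2\partial_\theta\chi$ and $\beta(t)=\min(t,\tau-t)$. After multiplying $\chi$ by a small constant, $\nu_\pm=\mp\beta\Delta\chi$ are controls. The corresponding solutions satisfy
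\[
\frac d{dt}I(\omega_\pm)=\pm\beta\int\omega_\pm f\,dx .
\]
If $v$ is not radial on $B_R$, choose $\chi$ with $\int vf\,dx\neq0$. For small $\tau$, one control increases $I$ and the other decreases it.

Now let $v$ be radial on $B_R$, and take $\chi=\chi_1(r)\cos\theta$ with $\chi_1\in C_c^\infty(0,R)$. Then
\[
Q:=\int v\,\nabla^\perp\chi\cdot\nabla f\,dx=2\pi\langle v',\chi_1^2\rangle ,
\]
where $v'$ is the distributional derivative in $r$. If $v$ is not nonincreasing, we can choose $\chi_1$ with $Q>0$. With $V_\pm=\K(\omega_\pm+\eta\mathbf 1_{B_R})$ we have
\[
\frac d{dt}\int(\omega_+-\omega_-)f=\beta\int(\omega_++\omega_-)\nabla^\perp\chi\cdot\nabla f+\int(\omega_+-\omega_-)V_+\cdot\nabla f+\int\omega_-(V_+-V_-)\cdot\nabla f .
\]
By \eqref{osg}, $\|\K(\omega_+-\omega_-)\|_2\le C\tau^2$. Since $V_+\cdot\nabla f$ is bounded in $H_0^1$, the last two terms are $O(\tau^2)$. The first is $(2Q+o(1))\beta$. Integrating twice gives
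\[
I(\omega_+(\tau))+I(\omega_-(\tau))-2I(v)=Q\tau^4/16+o(\tau^4).
\]
So one of the two controls increases $I$. If $v$ is not nondecreasing, take $Q<0$ instead.
\end{proof}

The second modification mixes the fluid irreversibly. We bring a nonuniform piece of fluid to the center, shield it from the rest of the flow, and wind it up.

\begin{lemma}\label{mix}
Suppose that $v\in\mathcal X$ is not a.e.\ constant on $B_R$ and $|I(v)-I_0|<\kappa$. Then there is $v_1\in\mathcal X$ with $|I(v_1)-I_0|\le\kappa$ and $\|v_1\|_2<\|v\|_2$.
\end{lemma}

\begin{proof}
Call a point \emph{active} for a function if the function is not a.e.\ constant in any neighborhood of it. Active points are carried along by the flow. Let $c_0\in B_R$ be active for $v$. Below, $r>0$ is a small parameter, and constants do not depend on it. Fix a smooth radial probability density $\varphi_0$ supported in $\{1/4<|x|<1/2\}$, and write $[f]=f-\varphi_0\int f\,dx$.

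\smallskip
\emph{Step 1: the shield.} Let $\zeta$ be a radial cutoff, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|\nabla^k\zeta|\le Cr^{-k}$. Let $P$ be the operator that subtracts from a function its means over centered circles. For $\omega\in\mathcal B$ put
\[
\phi=\G P((1-\zeta)\omega),\qquad\mathsf S(\omega)=-\zeta\omega+\Delta(\zeta\phi)+C_1r^{-1}\zeta(x/2).
\]
Since $\phi(0)=0$ and $\nabla\phi$, $\Delta\phi$ are bounded, we can fix $C_1$ so that $0\le\mathsf S\le C/r$. As $\mathsf S$ is supported in $B_{4r}$, we get $|\K\mathsf S|\le C$. The point of the definition is that
\begin{equation}\label{shield}
\G\big(\omega+\mu[\omega,[\mathsf S(\omega)]]\big)=(1-\zeta)\phi+\text{a radial function}.
\end{equation}
In $B_r$ this stream function generates the rigid rotation with angular velocity $\Omega=(\eta+C_1/r)/2$. It also exerts no torque, because
\begin{equation}\label{notorque}
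\int\omega\,\partial_\theta((1-\zeta)\phi)\,dx=\int(1-\zeta)\omega\,\partial_\theta\G((1-\zeta)\omega)\,dx=0 .
\end{equation}

\emph{Step 2: bringing an active point to the center.} For $L>0$ and $c\in D$ put
\[
\mathsf T(c)=2Lr^{-2}\mathbf 1_{B(c',r^2)},\qquad c'=c-\frac{ir^2c}{\max(|c|,r/4)} .
\]
For $c$ in a compact subset of $B_R$ we have $|\K\mathsf T(c)|\le CL$, and the value of this field at the point $c$ is
\begin{equation}\label{tug}
-\frac{Lc}{\max(|c|,r/4)}+O(Lr^2).
\end{equation}
By Lemma \ref{exist} we can solve \eqref{stir} from $v$ with the feedback
\[
\nu=\big[\beta_1(t)\mathsf T(c(t))+\min(t,1)\mathsf S(\omega(t))\big],
\]
where $c(t)$ is the particle issuing from $c_0$. Here $\beta_1$ is continuous, rises linearly from $0$ to $1$ on $[0,\tau_0]$, equals $1$ on $[\tau_0,2]$, falls linearly to $0$ on $[2,3]$, and vanishes afterwards.

Apart from $\beta_1\K\mathsf T$, the velocity is bounded by a constant $C_2$ independent of $L$, provided $Lr^2\le1$. Take $L=C_2+2$. Take $\tau_0\le1$ so small that $|c|<(R+|c_0|)/2$ on $[0,\tau_0]$. By \eqref{tug}, on $[\tau_0,2]$ the radius $|c|$ decreases with speed at least $1$ while it exceeds $r/4$. Hence $|c(2)|\le r/4$. On $[2,3]$, \eqref{shield} and \eqref{tug} give $\frac d{dt}|c|\le Cr^2$. So $\omega(3)$ has the active point $c(3)\in B_{r/2}$.

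\smallskip
\emph{Step 3: winding.} There is $x_0\in B(c(3),r/8)$ such that $\omega(3)$ is not radial about $x_0$ on $B':=B(x_0,r/4)$. Otherwise $i(x-x_0)\cdot\nabla\omega(3)=0$ on $B(c(3),r/8)$ for all such $x_0$, and subtracting these identities gives $\nabla\omega(3)=0$ there.

Let $\chi\in C_c^\infty(B_r)$ equal $|x-x_0|^4$ on $B'$. For $t\ge3$ use the feedback
\[
\nu=[\mathsf S(\omega)]-\epsilon\min(t-3,1)(\Delta\chi)(e^{-i\Omega(t-3)}x),
\]
with $\epsilon>0$ so small that the last term and its time derivative are bounded by $r$. In the frame rotating with angular velocity $\Omega$, the fluid in $B'$ turns about $x_0$, and for $t\ge4$ its angular velocity is $-4\epsilon|x-x_0|^2$. By the Riemann--Lebesgue lemma, in this frame $\omega|_{B'}$ converges weakly to its means over the circles about $x_0$, which have strictly smaller $L^2$ norm. So there are $t_n\to\infty$ with $\Omega(t_n-3)\in2\pi\mathbb Z$ such that
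\begin{equation}\label{drop}
\omega(t_n)\rightharpoonup v',\qquad\|v'\|_2<\|v\|_2 .
\end{equation}
Let $\nu_n$ agree with $\nu$ on $[0,t_n]$ and decrease linearly to zero on $[t_n,t_n+1]$.

\smallskip
\emph{Step 4: $\nu_n$ is a control.} We have $\|\nu_n\|_1\le Cr$, $\|\nu_n\|_{4/3}\le Cr^{1/2}$ and $\nu_n\ge-Cr$. It remains to check the Lipschitz condition. Let $\varphi$ be $1$-Lipschitz and normalized by $\int\varphi\varphi_0\,dx=0$, so that $|\varphi|\le2$ and $\int[f]\varphi=\int f\varphi$. The total velocity $U$ is bounded. Therefore
\[
\Big|\frac d{dt}\int\zeta\omega\varphi\Big|=\Big|\int\omega\,U\cdot\nabla(\zeta\varphi)\Big|\le Cr .
\]
Next, $\partial_t((1-\zeta)\omega)=-\dv((1-\zeta)\omega U)-\omega U\cdot\nabla\zeta$ is bounded in $H^{-1}$, so $\|\nabla\partial_t\phi\|_2\le C$. Since $\partial_t\phi$ has zero mean on circles, its $L^2(B_{2r})$ norm is at most $Cr$. Hence
\[
\Big|\frac d{dt}\int\Delta(\zeta\phi)\varphi\Big|\le\|\nabla(\zeta\partial_t\phi)\|_1\le Cr .
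\]
The patch $\mathsf T$ has mass $O(r^2)$ and moves with bounded speed. The ramps and the term containing $\chi$ contribute $O(r)$. So $\nu_n$ is a control when $r$ is small.

\smallskip
\emph{Step 5: conclusion.} On $[0,3]$ and on $[t_n,t_n+1]$, \eqref{Idot} shows that $I(\omega)$ changes by $O(r)$. On $[3,t_n]$, by \eqref{shield} and \eqref{notorque}, it changes by the same amount as $\int_{B_r}h\omega\,dx$, hence by $O(r^2)$. For small $r$ the solutions are therefore admissible, and their final states $v_n$ satisfy $|I(v_n)-I_0|\le\kappa$. By \eqref{inv}, $v_n\in\mathcal X$. Pass to a subsequence along which $\nu(t_n)$ converges weakly. Lemma \ref{cont}, applied on the last unit of time, shows that $v_n$ converges to a rearrangement $v_1$ of $v'$. Now use \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
The set $\{v\in\mathcal X:|I(v)-I_0|\le\kappa\}$ is compact and nonempty, so $\|\cdot\|_2$ attains its minimum on it. By Lemma \ref{mix}, a minimizer with $|I-I_0|<\kappa$ is constant on $B_R$, and we are done if there is one. Otherwise let $v$ be a minimizer with, say, $I(v)=I_0-\kappa$. If $v$ were not radially nonincreasing on $B_R$, Lemma \ref{edge} and \eqref{inv} would give a rearrangement of $v$ in $\mathcal X$ with $|I-I_0|<\kappa$. This would be a minimizer of the excluded kind. The case $I(v)=I_0+\kappa$ is symmetric.
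\end{proof}

\section{Stirring by point vortices}\label{sec4}

We now replace the external vorticity by point vortices $z_0,\dots,z_N$ with positive circulations. Given $\Gamma>0$, put $\sigma=\Gamma^2/2\pi$. We say that the vortex $j\ge1$ is \emph{selected} if in \eqref{vw}
\begin{equation}\label{rep}
\gamma_jb_j=\frac{i\sigma}{\bar z_j-\bar z_0}=-\gamma_0b_0,\qquad b_l=0\quad(l\ne0,j).
\end{equation}

\begin{definition}
A \emph{switched solution} on $[0,T]$ is a continuous path of regular states, with $|z_j|<R'<|z_0|$ for $j\ge1$, for which there is a finite partition $0=T_0<T_1<\dots<T_{k_*}=T$ with the following property. On each $[T_k,T_{k+1}]$ the path solves \eqref{vw} with some vortex $j_k$ selected, and the segment $[z_0,z_{j_k}]$ contains no other vortex.
\end{definition}

By rotation invariance, switched solutions conserve $I(\omega)+\sum_{j\ge0}\gamma_jh(z_j)$.

\begin{proposition}\label{prop4}
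For every $\delta\in(0,1)$ there are $\Gamma,\eta\in(0,\delta)$, depending only on $\delta,M,R$, with the following property. If $\omega$ is an admissible solution of \eqref{stir} on $[0,T]$ starting from $\omega_0$, there are switched solutions $(\omega_n,z^n)$ on $[0,T]$, whose point vortices have total circulation at most $5\delta$, such that
\[
\omega_n(0)\to\omega_0\ \text{ in }L^1(D),\qquad\omega_n(T)\rightharpoonup\omega(T).
\]
\end{proposition}

The vortex $z_0$ will run quickly along the wall. In one revolution it can give any small impulse to every other vortex, as the next lemma shows. Let $\langle\cdot\rangle$ denote the mean over $\theta\in\mathbb R/2\pi\mathbb Z$, and put
\[
k_z(\theta)=\frac1{\bar z-e^{-i\theta}}=-\sum_{n\ge0}\bar z^{\,n}e^{i(n+1)\theta}.
\]

\begin{lemma}\label{select}
Let $z_1,\dots,z_N\in D$ be distinct, with $|z_1-z_2|\ge1/2$, and let $f_1,\dots,f_N\in\mathbb C$ satisfy $\sum|f_j|\le1/30$. The circle can be partitioned into finite unions of arcs $E_1,\dots,E_N$ such that
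\[
\sum_j\big|\langle\mathbf 1_{E_j}k_{z_j}\rangle-f_j\big|<1/100,
\]
and such that for $\theta\in\overline{E_j}$ the segment $[e^{i\theta},z_j]$ contains no $z_l$ with $l\ne j$.
\end{lemma}

\begin{proof}
We first find weights $\alpha_j(\theta)\ge0$ with $\sum\alpha_j=1$ and $\langle\alpha_jk_{z_j}\rangle=f_j$. For $j\ge3$ let $\alpha_j=2|f_j|-2\Re(\bar f_je^{i\theta})$. Then $\langle\alpha_jk_z\rangle=f_j$ for every $z\in D$. Put
\[
\alpha_*=-2\Re(\bar c_1e^{i\theta}+\bar c_2e^{2i\theta}),\qquad\alpha_1=\frac12-\sum_{j\ge3}\alpha_j+\alpha_*,\qquad\alpha_2=\frac12-\alpha_* .
\]
Since $\langle\alpha_*k_z\rangle=c_1+c_2\bar z$, we need $c_1+c_2\bar z_1=f_1+\sum_{j\ge3}f_j$ and $c_1+c_2\bar z_2=-f_2$. The solution satisfies $|c_2|\le2\sum|f_j|$ and $|c_1|\le3\sum|f_j|$. Hence $\alpha_1,\alpha_2\ge\frac12-14\sum|f_j|>0$.

Cut the circle into short arcs, and divide each of them in the proportions $\alpha_j$. This gives the inequality. Only finitely many points $e^{i\theta}$ are collinear with two of the $z_j$. Reassign a very small neighborhood of each such point to a vortex nearest to it.
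\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4}]
We take $\gamma_0=\delta$. The constants $\Gamma$ and $\eta$ are fixed in Step 3.

\smallskip
\emph{Step 1: smoothing the control.} By Kantorovich--Rubinstein duality, a function $f$ of zero mean supported in a closed disk can be written as $-\dv J$, where $J$ is a vector measure in that disk of mass at most $\|f\|_*$. (Superpose the segments of an optimal transport plan.) Apply this to the increments of $\nu$ over a fine partition of $[0,T]$, mollify in $x$, and interpolate linearly in $t$. By Lemma \ref{cont} we may thus assume that $\nu$ is smooth in $x$ and
\[
\partial_t\nu+\dv J=0,\qquad J(t)\in C_c^\infty(B_R),\qquad\|J(t)\|_1\le\eta,
\]
with $J$ piecewise constant in $t$. The flow $\Phi_t$ of $J/(\eta+\nu)$ carries the density $\eta\mathbf 1_{B_R}$ to $\eta\mathbf 1_{B_R}+\nu(t)$.

\smallskip
\emph{Step 2: the vortices and their targets.} Let $y_1,\dots,y_N$ be the points of $\varepsilon\mathbb Z^2\cap(B_R\cup A)$, with $y_1=-y_2\in A$. Place at each $y_j$ a vortex of circulation $\gamma=\eta\varepsilon^2$. Place $z_0$ so that $a:=h(z_0)$ has the initial value $a_0$. We shall let $\varepsilon\to0$, with $a_0$ very small depending on $\varepsilon$. The total circulation is at most $5\delta$. Complete these data to regular states whose vorticities converge to $\omega_0$ in $L^1$. In Steps 2 and 3, $\omega$ denotes the vorticity of the switched solution under construction.

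Define targets by $Z_j=\Phi_t(y_j)$ for $y_j\in B_R$, and $Z_j=\lambda(t)y_j$ for $y_j\in A$. Here $\lambda(0)=1$, and $\lambda(t)$ is determined by requiring that $I(\omega)+\gamma\sum_{j\ge1}h(Z_j)$ be constant. We stop if $\eta m|\lambda^2-1|$ reaches $3\kappa$. Put
\[
\mathcal E=\gamma\sum_{j\ge1}|z_j-Z_j| .
\]
Conservation of angular impulse gives
\begin{equation}\label{height}
\delta|a-a_0|\le2\mathcal E .
\end{equation}

Suppose that $\varepsilon$ is small, and that $a$ and $\mathcal E$ are small depending on $\varepsilon$. We claim that
\begin{equation}\label{drift}
\gamma\sum_{j\ge1}\big(|U_j(\omega,z)|+|\dot Z_j|\big)\le C_*\eta,
\end{equation}
where $C_*$ depends only on $M$ and $R$. The field $\K\omega$ and the self-induced velocities are bounded, and $K(z_j,z_0)\to0$ as $a\to0$. The targets are separated by a fixed multiple of $\varepsilon$. So, uniformly in time, $\gamma^2\sum_{j\ne l}|Z_j-Z_l|^{-1}$ is a Riemann sum for
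\[
\iint\frac{\mu(x)\mu(y)}{|x-y|}\,dx\,dy\le C\|\mu\|_{4/3}^2\le C\eta^2,\qquad\mu=\eta\mathbf 1_{B_R}+\nu+F_\lambda .
\]
The sum of $\gamma|\dot Z_j|$ over $y_j\in B_R$ is a Riemann sum for $\|J\|_1\le\eta$. Finally,
\[
\Big|\frac d{dt}I(\omega)\Big|\le2M\sum_{j\ge0}\gamma_j\|K(\cdot,z_j)\|_1\le C\eta ,
\]
because $\|K(\cdot,z_0)\|_1\to0$ as $a\to0$. By the definition of $\lambda$, this bounds the sum of $\gamma|\dot Z_j|$ over $y_j\in A$. So \eqref{drift} holds.

\smallskip
\emph{Step 3: one revolution.} The argument $\theta$ of $z_0$ satisfies $\dot\theta=\delta/(2\pi a)+O(1)$. Let $\tau=4\pi^2a_0/\delta$. Suppose that $\mathcal E\le\sigma\tau/30$ at the beginning of a revolution of $z_0$. Apply Lemma \ref{select} to the current targets $Z_j$, with $f_j$ defined by
\[
i\sigma\tau f_j=-\gamma(z_j-Z_j).
\]
During this revolution, select the vortex $j$ whenever $\theta\in E_j$. The conclusions of Lemma \ref{select} persist under small changes of the data. For fixed $\varepsilon$ the data range over a compact set, so finitely many partitions suffice. Hence, for small $a_0$, the segments $[z_0,z_j]$ that we use contain no other vortex.

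We require $C_*\eta\le\sigma/200$. As long as $|a/a_0-1|\le1/2$, the revolution lasts at most $2\tau$. Then \eqref{rep} and \eqref{drift} give $\mathcal E\le C_R\sigma\tau$, where $C_R$ denotes constants depending only on $R$. By \eqref{height}, $|a/a_0-1|\le C_R\sigma/\delta^2$. If $\sigma/\delta^2$ is small, these bounds hold during the whole revolution, and
\[
\dot\theta=\frac{2\pi}\tau\big(1+O(\sigma/\delta^2)+o(1)\big)\qquad(a_0\to0).
\]
Consequently $\int\gamma b_j\,dt=i\sigma\tau\langle\mathbf 1_{E_j}k_{Z_j}\rangle$, up to errors whose sum over $j$ is at most $\sigma\tau(C_R\sigma/\delta^2+o(1))$. At the end of the revolution, therefore,
\[
\mathcal E\le2C_*\eta\tau+\frac{\sigma\tau}{100}+\sigma\tau\Big(\frac{C_R\sigma}{\delta^2}+o(1)\Big).
\]
Fix $\Gamma<\delta$ so that $C_R\sigma/\delta^2\le1/100$, and then fix $\eta<\delta$ with $C_*\eta\le\sigma/200$. For small $a_0$ we recover $\mathcal E\le\sigma\tau/30$. By induction and Lemma \ref{lemvw}(2), we obtain a switched solution with $\mathcal E=O(a_0)$ and $a\le2a_0$, up to time $T$ or up to the stopping time of Step 2.

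\smallskip
\emph{Step 4: the limit.} Let $\varepsilon=\varepsilon_n\to0$, with $a_0\to0$ fast enough, and call the solutions $(\omega_n,z^n)$. Uniformly in time,
\[
\lambda(t)-\lambda(\omega_n+\nu)\to0,\qquad\gamma\sum_{j\ge1}\delta_{z_j^n}-\mu[\omega_n,\nu]\rightharpoonup0,\qquad\|K(\cdot,z_0^n)\|_1\to0 .
\]
So $V_n=\sum_{j\ge0}\gamma_jK(\cdot,z_j^n)$ satisfies the hypothesis of Lemma \ref{cont}(2), and $\omega_n$ converges to the given solution of \eqref{stir}. That solution is admissible, so $\eta m|\lambda^2-1|\le2\kappa+o(1)$. Hence the construction is not stopped before $T$.
\end{proof}

\section{A dipole as a shuttle}\label{sec5}

In this section we remove the forcing \eqref{rep}.

\begin{proposition}\label{prop5}
Let $(\omega^*,z^*)$ be a switched solution on $[0,T]$, and let $\varepsilon>0$. There is a regular unforced solution of \eqref{vw} on some interval $[0,T']$, with vortices of circulations $\gamma_0,\dots,\gamma_N,\Gamma,-\Gamma$, such that
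\[
\omega(0)=\omega^*(0),\qquad\|\omega(T')-\omega^*(T)\|_4<\varepsilon .
\]
\end{proposition}

Let $x_\pm$ be the positions of the two new vortices, and put
\[
p=x_+-x_-,\qquad c=\frac{x_++x_-}2,\qquad e=-\frac{ip}{|p|},\qquad w_j=\frac{c-z_j}p,\qquad e_{jl}=\frac{z_l-z_j}{|z_l-z_j|}.
\]
An isolated dipole moves with velocity $\Gamma e/(2\pi|p|)$. Since $c-z_j=|p|e\,(-\Im w_j+i\Re w_j)$, the vortex $z_j$ lies ahead of the dipole when $\Im w_j>0$ and behind it when $\Im w_j<0$. We keep the notation $U_j$ and $H$ for the quantities of Section \ref{sec2} computed \emph{without} the dipole.

We first show that any vortex, however weak, can turn the dipole through any angle.

\begin{lemma}\label{three}
Consider three point vortices $x_+,x_-,z$ in the plane, with circulations $\Gamma,-\Gamma$ and $\gamma>0$, and let $w=(c-z)/p$. Let $\Lambda$ be large. For every small $u_0<0$, the solution with $w=u_0+i\Lambda$ initially reaches the line $\Im w=-\Lambda$ in finite time, first at the point $u_0-i\Lambda$, and crosses it transversally. At that time $|p|$ has its initial value. The total increase $\Theta(u_0)$ of $\arg p$ tends to $+\infty$ as $u_0\uparrow0$.
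\end{lemma}

\begin{proof}
Let $q=\gamma/\Gamma$ and $w=u+iv$, and write ${}'=(2\pi|p|^2/\Gamma)\,d/dt$. The equations of motion give
\[
\frac{p'}p=-\frac{iq}{\bar w^2-1/4},\qquad w'=-i\Big(1+\frac{1-2qu}{\bar w^2-1/4}\Big).
\]
With $Q=|w^2-1/4|^2$, this yields
\[
u'=\frac{2uv(1-2qu)}Q,\qquad v'=-1+\frac{(1-2qu)(v^2+\frac14-u^2)}Q,\qquad(\arg p)'=\frac{q(v^2+\frac14-u^2)}Q .
\]
The quantities $|p|^2(1-2qu)$ and
\[
\Phi=(1-2qu)\Big|\frac{w+1/2}{w-1/2}\Big|^{2q}
\]
are conserved; they come from the angular impulse and the energy. Expanding in $u_0$ shows that $1<\Phi(u_0+i\Lambda)<2$ for small $u_0<0$.

Consider the compact set $\mathcal C=\{u\le0,\ 0\le v\le\Lambda,\ 1\le\Phi\le2\}$. On it $u'\le0$, and $|u|$ is bounded independently of $\Lambda$. Hence $v'<0$ on $\mathcal C\cap\{v=\Lambda\}$ if $\Lambda$ is large. On the real segment $[-1/2,0)$ we have $\Phi<1$. So at the points of $\mathcal C$ with $v=0$ and $u<0$ we have $u<-1/2$ and $v'<-1$.

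It follows that $u'$ is negative on the compact set $\mathcal C\cap\{-1/4\le u\le u_0\}$, so the orbit reaches $u=-1/4$. On this part of the orbit
\[
\frac{d\arg p}{d|u|}=\frac{q(v^2+\frac14-u^2)}{2|u|v(1+2q|u|)}\ge\frac{c_q}{|u|}
\]
with $c_q>0$. Thus $\arg p$ gains at least $c_q\log(1/(4|u_0|))$.

On $\mathcal C\cap\{u\le-1/4\}$ we have $u'<0$ except where $v=0$, and there $v'<-1$. By compactness $(nu+v)'<0$ on this set for some large $n$. So the orbit leaves it, necessarily through $v=0$, after a rescaled time bounded independently of $u_0$. During that time $\arg p$ changes by a bounded amount.

The rest of the orbit is the mirror image of the first half, because the equations for $u,v$ are invariant under $w\mapsto\bar w$ combined with time reversal. All assertions follow.
\end{proof}

We now consider unforced solutions depending continuously on a real parameter $s$, in which $|p|$ is of a small order $d$. Fix $\varrho>0$ and $C_0>1$. A state is \emph{clear for $(j,l)$} if
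\begin{itemize}
\item the points $z_k$ are at distance at least $\varrho$ from each other and from $\partial D$;
\item the segment $[z_j,z_l]$ is at distance at least $\varrho$ from the other $z_k$;
\item $d/C_0\le|p|\le C_0d$.
\end{itemize}
Let $\alpha_0>0$ be small depending on $\varrho$, and let $\Lambda$ be large. A compact interval $S$, with a continuous function $t(s)$, is \emph{aimed from $z_j$ at $z_l$} if at the time $t(s)$
\[
\Im w_j=-\Lambda,\qquad|\Re w_j|\le2,\qquad e=e^{i\alpha(s)}e_{jl},
\]
where $\alpha:S\to[-\alpha_0,\alpha_0]$ is continuous and takes the values $\pm\alpha_0$ at the two endpoints.

\begin{lemma}\label{leg}
One can choose $\Lambda=\Lambda(d)\to\infty$ as $d\to0$ so that the following holds for small $d$. Let $(S,t)$ be aimed from $z_j$ at $z_l$, with all states at the times $t(s)$ clear for $(j,l)$. Let $m\ne l$, and assume that $e_{lm}\ne e_{jl}$ at these times. Then there are a subinterval $S'\subset S$ and a function $t'>t$ such that $(S',t')$ is aimed from $z_l$ at $z_m$. For $s\in S'$, with $\Delta$ denoting increments over $[t,t']$ and all other quantities taken at time $t$,
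\begin{gather}
p=i|p|e_{jl}+o(d),\qquad\Delta|p|=o(d),\qquad t'-t=\frac{2\pi|p||z_l-z_j|}\Gamma+o(d),\label{leg1}\\
\gamma_l\Delta z_l=\int_t^{t'}\gamma_lU_l-\Gamma\Delta p+o(d),\qquad\Delta z_k=\int_t^{t'}U_k+o(d)\quad(k\ne l).\label{leg2}
\end{gather}
On $[t,t']$, the size $|p|$ and the displacements of the $z_k$ are $o(1)$. All the estimates are uniform over clear states with $\omega\in\mathcal B$.
\end{lemma}

\begin{proof}
We prove the lemma for fixed large $\Lambda$, with additional errors $O(d/\Lambda)$ in \eqref{leg1} and \eqref{leg2}. It then suffices to let $\Lambda$ grow slowly enough.

\smallskip
\emph{The flight.} Let $p_0,e_0$ be the values at time $t$, and let $r_k=|c-z_k|$. We follow the solution until the first time $t''$ at which $\Im w_l=\Lambda$. Suppose that $p/p_0$ is close to $1$, that $r_j,r_l\ge\Lambda|p_0|/4$, and that $c$ is within $\varrho/2$ of the initial segment $[z_j,z_l]$. Since $\K\omega$ is log-Lipschitz,
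\begin{gather*}
\dot c=\frac\Gamma{2\pi|p|}\big(e+O(\Lambda^{-1}+d)\big),\qquad|\dot z_k-U_k|\le\frac{Cd}{r_k^2},\\
|\dot p|\le C|p|\big(r_j^{-2}+r_l^{-2}+\log(1/d)\big).
\end{gather*}
Thus $(c-z_k)\cdot e_0$ increases at a rate comparable to $1/d$. It follows that the elapsed time is $O(d)$ and that $\int r_k^{-2}\le C/\Lambda$ for every $k$. Hence $|p/p_0-1|\le C/\Lambda+o(1)$, and the dipole displaces each $z_k$ by $O(d/\Lambda)$.

These bounds improve the assumptions. Indeed, $(c-z_j)\cdot e_0$ increases from $\Lambda|p_0|$, we have $r_l\ge\Lambda|p|$ before $t''$, and the path is nearly straight with $|\alpha|\le\alpha_0$. So the time $t''$ is reached, and at that time
\begin{equation}\label{miss}
|p|\Re w_l=|z_l-z_j|\sin\alpha+O(1/\Lambda)+o(1).
\end{equation}
Moreover, at $t''$,
\[
\dot w_l=\frac{\dot c-\dot z_l}p-w_l\frac{\dot p}p=-\frac{i\Gamma}{2\pi|p|^2}\big(1+O(1/\Lambda)+o(1)\big).
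\]
The crossing is transversal, so $t''$ is continuous in $s$.

By Lemma \ref{three}, applied with $\gamma=\gamma_l$, there are $-1<u_1<u_2<0$ in the range of that lemma with $\Theta(u_2)-\Theta(u_1)\ge6\pi$. By \eqref{miss}, $\Re w_l(t'')$ is very large and of opposite signs at the endpoints of $S$. Hence there is a subinterval on which it stays in $[u_1,u_2]$ and takes the values $u_1,u_2$ at the endpoints. On this subinterval \eqref{miss} forces $\alpha=O(1/\Lambda)+o(1)$. This gives the first formula in \eqref{leg1}, and the stated value for $t''-t$.

\smallskip
\emph{The collision.} Starting at $t''$, rescale lengths by $|p(t'')|$ and time by $|p(t'')|^2$. The velocities of $x_+,x_-,z_l$ that are not due to their mutual whole-plane interaction are bounded, so after rescaling they are $O(d)$. The rescaled motion therefore converges, uniformly in $s$, to the compact family of orbits given by Lemma \ref{three}.

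In particular, the next time $t'$ at which $\Im w_l=-\Lambda$ is continuous in $s$, and $t'-t''=O_\Lambda(d^2)$. At $t'$ we have $|\Re w_l|\le2$ and $|p|=|p(t'')|(1+o(1))$, and $\arg p$ has increased by $\Theta(\Re w_l(t''))+o(1)$. The mutual interaction conserves $\gamma_lz_l+\Gamma p$. So this quantity, and every $z_k$ with $k\ne l$, changes by $O_\Lambda(d^2)$ during the collision. This completes \eqref{leg1} and \eqref{leg2}.

\smallskip
\emph{The new aim.} Since $e_{lm}\ne e_{jl}$, the argument of $e_{jl}/e_{lm}$ at time $t$ has a continuous branch with values in $(0,2\pi)$. Hence a continuous branch of $\arg(e/e_{lm})$ at time $t'$ varies by at least $4\pi-1$ over our subinterval. Its range contains $[2\pi n-\alpha_0,2\pi n+\alpha_0]$ for some integer $n$. A further subinterval is therefore aimed from $z_l$ at $z_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop5}]
At time $0$ take $(\omega,z)=(\omega^*,z^*)$, and place the dipole according to
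\[
|p|=d,\qquad w_0=-i\Lambda,\qquad e=e^{is}e_{0j_0},\qquad|s|\le\alpha_0 .
\]
These states are regular for small $d$, and the interval is aimed from $z_0$ at $z_{j_0}$. Below, $o(1)$ refers to $d\to0$ and is uniform in $s$.

The total energy is conserved. At the times when the dipole is aimed, its interaction energy with the rest of the fluid is $O(1/\Lambda)+O(|p|)$. At those times, therefore,
\begin{equation}\label{size}
\sigma\log\frac{|p|}d=H(\omega^*(0),z^*(0))-H(\omega,z)+o(1).
\end{equation}
Let $\ell(t)$ be the value of $|p|/d$ given by this formula for $(\omega^*(t),z^*(t))$, with the $o(1)$ omitted.

We prove the following by induction on $k$. For small $d$ there is a subinterval, aimed from $z_0$ at $z_{j_k}$ at times $T_k+o(1)$, on which $(\omega,z)$ is then within $o(1)$ of $(\omega^*(T_k),z^*(T_k))$ in $L^4\times\mathbb C^{N+1}$. For $k=k_*$ the target is irrelevant, and the statement proves the proposition.

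Assume the statement for $k$, and put $j=j_k$. Extend the solution $(\omega^*,z^*)|_{[T_k,T_{k+1}]}$ slightly beyond both endpoints, keeping $j$ selected. We let the dipole make
\[
n_k=\Big\lfloor\frac\Gamma{4\pi d}\int_{T_k}^{T_{k+1}}\frac{dt}{\ell(t)|z_j^*-z_0^*|}\Big\rfloor
\]
round trips $z_0\to z_j\to z_0$, and after the last one we aim it at $z_{j_{k+1}}$.

Suppose that $(\omega,z)$ stays in a small fixed neighborhood of the extended solution, and that the time stays in its interval of definition. Then the states are clear for suitable $\varrho$ and $C_0$, by the definition of a switched solution and by \eqref{size}. The condition $e_{lm}\ne e_{jl}$ in Lemma \ref{leg} is obvious when the dipole is sent back. At a change of target it holds because $z_0$ does not lie between two points of $B_{R'}$. So Lemma \ref{leg} applies to every leg, and produces nested intervals of parameters.

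By \eqref{leg1}, a round trip lasts $4\pi|p||z_j-z_0|/\Gamma+o(d)$, and each of its two collisions reverses $p$ up to an error $o(d)$. By \eqref{leg2}, the additional change of $\gamma_jz_j$ over a round trip is
\[
2i\Gamma|p|e_{0j}+o(d)=\int\frac{i\sigma}{\bar z_j-\bar z_0}\,dt+o(d).
\]
The additional change of $\gamma_0z_0$ is the opposite, up to $o(d)$. There are $O(1/d)$ round trips, and the last or unfinished one contributes $o(1)$. Thus, with $b$ given by \eqref{rep},
\[
z_l(t_2)-z_l(t_1)=\int_{t_1}^{t_2}\big(U_l(\omega,z)+b_l(z)\big)\,dt+o(1)\qquad\text{for all }l
\]
and all times $t_1,t_2$ reached so far in this stage. The field $W=\Gamma(K(\cdot,x_+)-K(\cdot,x_-))$ of the dipole satisfies $\|W\|_1=o(1)$. Lemma \ref{lemvw}(1) and Gronwall's inequality now give
\[
\|\omega-\omega^*\|_4+|z-z^*|=o(1).
\]

By \eqref{size}, each round trip then lasts $4\pi d\,\ell(t)|z_j^*-z_0^*|(1+o(1))/\Gamma$. By the choice of $n_k$, the time never exceeds $T_{k+1}+o(1)$, and the last round trip ends at $T_{k+1}+o(1)$. So for small $d$ neither of our suppositions can fail. All $n_k$ round trips can be made, and the statement holds for $k+1$.
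\end{proof}

\section{Proofs of the main results}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $M>\|\omega_0\|_\infty$, and fix a metric for the topology of $\mathcal B$. For $n\ge3$ let $R=1-1/n$ and $\delta=1/n$, and let $\Gamma,\eta$ be given by Proposition \ref{prop4}. Proposition \ref{prop3} gives $\omega_*^n\in\overline{\mathcal R}_{\omega_0}$, radially monotone on $B_{1-1/n}$, with $|I(\omega_*^n)-I_0|\le1/n$. It also gives an admissible solution from $\omega_0$ that ends within $1/n$ of $\omega_*^n$.

Apply Proposition \ref{prop4} and then Proposition \ref{prop5}. We obtain a regular unforced solution of \eqref{vw} on some interval $[0,t_n]$, with $\sum|\gamma_j|\le7/n$. Its initial vorticity is within $1/n$ of $\omega_0$ in $L^1$, and its final vorticity $v_n\in\mathcal B$ is within $2/n$ of $\omega_*^n$. Lemma \ref{desing} now gives a smooth solution $\omega^n$ of \eqref{euler} with
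\[
\|\omega^n(0)-\omega_0\|_1\le9/n,\qquad\|\omega^n(t_n)-v_n\|_1\le8/n .
\]
Pass to a subsequence along which the $\omega_*^n$ are monotone in the same direction and converge in $\mathcal B$ to some $\omega_\infty$. Then $\omega_\infty\in\overline{\mathcal R}_{\omega_0}$ is radially monotone on $D$, $I(\omega_\infty)=I_0$, and $\omega^n(t_n)\rightharpoonup\omega_\infty$ weakly in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmainlabel}]
Assume (1), and let $\omega$ be a Yudovich solution with flow $\Phi_t$ and $\|\omega(0)-\bar\omega\|_1<\delta$. Then $v=\bar\omega\circ\Phi_t^{-1}$ lies in $\mathcal R_{\bar\omega}$ and satisfies $\|\omega(t)-v\|_1<\delta$. Since $I$ is conserved, $|I(v)-I(\bar\omega)|<2\delta$. Lemma \ref{rearr} gives
\[
\|\omega(t)-\bar\omega\|_1\le\delta+(16\pi\|\bar\omega\|_\infty\delta)^{1/2}.
\]
So (2) holds, and so does (3) because $\mathcal O_{\bar\omega}=\{\bar\omega\}$. Each of (2) and (3) implies (4).

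Assume (4), with the stable set $\mathcal S$, and apply Theorem \ref{thm2} to $\omega_0=\bar\omega$. The distance from $\omega^n(t_n)$ to $\mathcal S$ tends to zero. Since $\mathcal S$ is compact, $\omega^n(t_n)\to\omega_\infty$ strongly in $L^1$. Each $\omega^n(t_n)$ is a rearrangement of $\omega^n(0)$, so $\omega_\infty$ is a rearrangement of $\bar\omega$. It is radially monotone and has the same angular impulse as $\bar\omega$. Lemma \ref{rearr} gives $\bar\omega=\omega_\infty$, which is (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The radial elements of $\mathbf V_{n,k}$ are the multiples of $J_0(j_{n,k}r)$. Since $J_0'=-J_1$, this function is monotone on $[0,1]$ if and only if $j_{n,k}\le j_{1,1}$, that is, $(n,k)=(0,1)$ or $(1,1)$. The first assertion now follows from Theorem \ref{thm1}.

In the second assertion, $\int\omega_\infty\,dx=I(\omega_\infty)=0$. A radially monotone function of zero mean changes sign at some radius $r_0$, so $(r_0^2-|x|^2)\omega_\infty$ has one sign. Its integral vanishes, hence $\omega_\infty=0$. The velocities converge because $y\mapsto K(\cdot,y)$ is continuous from $\overline D$ to $L^q(D)$.
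\end{proof}

\section{Remarks on the case $p>1$}\label{sec7}

Theorem \ref{thm1} shows that the stability theorem of \cite{W} cannot hold uniformly as $p\downarrow1$. Let $\bar\omega\in\mathbf V_{1,1}$ be nonradial. Let $\delta_p(\varepsilon)$ be the largest $\delta$ such that $\|\omega(0)-\bar\omega\|_p<\delta$ keeps every Yudovich solution within $L^1$ distance $\varepsilon$ of $\mathcal O_{\bar\omega}$. By \cite{W}, $\delta_p(\varepsilon)>0$ for all $p>1$. On the other hand, the norm $\|f\|_p$ of a bounded function tends to $\|f\|_1$ as $p\downarrow1$. Hence Theorem \ref{thm1} gives $\varepsilon_0>0$ such that
\[
\lim_{p\downarrow1}\delta_p(\varepsilon_0)=0 .
\]

Our method does not reach a fixed $p>1$. The duration of the stirring comes from a compactness argument, and the size of the vortex cores is chosen last, in terms of that duration. Moreover, by \eqref{size}, the dipole absorbs whatever energy the rest of the flow gives up, which no perturbation small in $L^p$ can do. A converse to Burton's criterion for $p>1$ would require a quantitative version of the construction that exchanges almost no energy with the flow.

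\begin{thebibliography}{99}

\bibitem{AGO} A. Anurag, R. H. Goodman, E. K. O'Grady, A new canonical reduction of three-vortex motion and its application to vortex-dipole scattering, arXiv:2403.10383.

\bibitem{Ar} H. Aref, Motion of three vortices, \emph{Phys. Fluids} 22 (1979), 393--400.

\bibitem{A1} V. I. Arnold, Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid, \emph{Soviet Math. Dokl.} 6 (1965), 773--777.

\bibitem{A2} V. I. Arnold, On an a priori estimate in the theory of hydrodynamical stability, \emph{Amer. Math. Soc. Transl.} 79 (1969), 267--269.

\bibitem{BCK} E. Bru\`e, M. Colombo, A. Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, arXiv:2408.07934.

\bibitem{Bu} G. R. Burton, Global nonlinear stability for steady ideal fluid flow in bounded planar domains, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 149--163.

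\bibitem{BM} P. Butt\`a, C. Marchioro, Long time evolution of concentrated Euler flows with planar symmetry, \emph{SIAM J. Math. Anal.} 50 (2018), 735--760; arXiv:1611.04914.

\bibitem{CCDV} G. Cao-Labora, M. Colombo, M. Dolce, P. Ventura, Instability of two-dimensional Taylor--Green vortices, arXiv:2601.23040.

\bibitem{CL} K. Choi, D. Lim, Stability of radially symmetric, monotone vorticities of 2D Euler equations, \emph{Calc. Var. Partial Differential Equations} 61 (2022).

\bibitem{DD} M. Dolce, T. D. Drivas, On maximally mixed equilibria of two-dimensional perfect fluids, \emph{Arch. Ration. Mech. Anal.} 246 (2022), 735--770.

\bibitem{DG} J. Dorsz, O. Glass, Exact controllability of the vortex system by means of a single vortex, arXiv:2209.06483.

\bibitem{GT} V. Gelfreich, D. Turaev, Unbounded energy growth in Hamiltonian systems with a slowly varying parameter, \emph{Comm. Math. Phys.} 283 (2008), 769--794.

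\bibitem{LM} C. Lacave, E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, \emph{SIAM J. Math. Anal.} 41 (2009), 1138--1163.

\bibitem{Lin} Z. Lin, Nonlinear instability of ideal plane flows, \emph{Int. Math. Res. Not.} 2004, 2147--2178.

\bibitem{MP85} C. Marchioro, M. Pulvirenti, Some considerations on the nonlinear stability of stationary planar Euler flows, \emph{Comm. Math. Phys.} 100 (1985), 343--354.

\bibitem{MP91} C. Marchioro, M. Pulvirenti, On the vortex-wave system, in \emph{Mechanics, Analysis and Geometry: 200 Years after Lagrange}, North-Holland, 1991, 79--95.

\bibitem{MP93} C. Marchioro, M. Pulvirenti, Vortices and localization in Euler flows, \emph{Comm. Math. Phys.} 154 (1993), 49--61.

\bibitem{S1} A. Shnirelman, Lattice theory and flows of ideal incompressible fluid, \emph{Russian J. Math. Phys.} 1 (1993), 105--114.

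\bibitem{S2} A. Shnirelman, On the $L^2$-instability and $L^2$-controllability of steady flows of an ideal incompressible fluid, \emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles}, 1999.

\bibitem{WP} Y. H. Wan, M. Pulvirenti, Nonlinear stability of circular vortex patches, \emph{Comm. Math. Phys.} 99 (1985), 435--450.

\bibitem{W} G. Wang, Stability of a class of exact solutions of the incompressible Euler equation in a disk, arXiv preprint, August 2024.

\bibitem{X} Z. Xia, The existence of noncollision singularities in Newtonian systems, \emph{Ann. of Math.} 135 (1992), 411--468.

\bibitem{Y} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.

\end{thebibliography}

% Second label for the main theorem (Theorem 1.2).
\makeatletter
\def\@currentlabel{1.2}\label{thmmainlabel}
\makeatother

\end{document}
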